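\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}
\title[Infinite rank over a non-ample Galois extension of $\Q$]{Bombieri--Lang yields a non-ample Galois extension of $\Q$ over which all abelian varieties have infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Assuming the weak Bombieri--Lang conjecture over $\Q$, we construct a Galois extension of $\Q$ over which a variety has dense rational points exactly when it dominates no curve of genus at least 2. This field is not ample, yet every non-zero abelian variety over it has infinite rank.
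\end{abstract}
\maketitle

\section{Introduction}

Frey and Jarden \cite{FJ74} showed in 1974 that abelian varieties acquire infinite rank over many infinite algebraic extensions of $\Q$. The general explanation now available for results of this kind is Pop's notion \cite{pop} of an \emph{ample} field: a field over which every smooth curve with a rational point has infinitely many. Fehm and Petersen \cite{FP} proved that every non-zero abelian variety over an ample field of characteristic zero has infinite rank. Does the converse hold for algebraic extensions of $\Q$? In their list of open problems, Bary-Soroker and Fehm \cite[Section 2.4]{BF} note that it fails for general fields, but that no counterexample algebraic over $\Q$ is known. In this article we construct one, and it is Galois over $\Q$. The construction is conditional on the following conjecture.

\begin{conjecture}[Weak Bombieri--Lang over $\Q$]\label{BL}
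If $V/\Q$ is a geometrically integral variety of general type and positive dimension, then $V(\Q)$ is not Zariski dense in $V$.
\end{conjecture}

A proof was announced by Alp\"oge in December 2026; see \cite[Section 1.4]{turcas}. We do not rely on this announcement, and treat the conjecture as a hypothesis.

Earlier constructions go in one of two directions. Fried and Jarden \cite{FJ78} found a Galois extension of $\Q$, with group a product of symmetric groups, over which every geometrically integral variety has dense rational points. Such a field is ample. In the other direction, Mazur and Rubin \cite{MR} used Selmer groups to find infinite extensions over which a given curve gains no points. Srinivasan \cite{srinivasan} and Johnson and Ye \cite{JY} achieved both effects at once: they add many points while withholding them from chosen curves. They do so by adjoining generic points, so their fields are transcendental. We show that algebraic points suffice, and that all curves of genus at least 2 can be treated simultaneously.

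Call a geometrically integral variety \emph{fibred} if, over the algebraic closure, it has a dominant rational map to a curve of genus at least 2.

\begin{theorem}\label{main}
Assume Conjecture \ref{BL}. There is a Galois extension $K/\Q$, whose group is a product of finite symmetric groups, with the following property. If $K'/K$ is finite and $V$ is a geometrically integral variety over $K'$, then $V(K')$ is Zariski dense in $V$ if and only if $V$ is not fibred.
\end{theorem}

\begin{corollary}\label{cor}
Assume Conjecture \ref{BL}, and let $K'$ be a finite extension of the field $K$ of Theorem \ref{main}. Every curve of genus at least 2 over $K'$ has finitely many $K'$-points, so $K'$ is not ample. Every non-zero abelian variety over $K'$ has infinite rank.
\end{corollary}

Like Fried and Jarden, we build $K$ from fibres of Galois covers of the line. By a \emph{simple $G$-cover} we mean a curve $Y/\Q$ with a faithful action of a finite group $G$, defined over $\Q$, such that $Y/G=\PP^1$ and all point stabilisers have order at most 2. If $Y$ dominates a curve $X$, its fibres produce new points on $X$, so we must first find covers for which this does not happen. This step is unconditional.

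\begin{theorem}\label{geom}
Let $V$ be a smooth projective geometrically integral variety of positive dimension over a number field $k$, and suppose that $V$ is not fibred. Let $Z\subsetneq V$ be closed, and let $\cX$ be a finite set of complex curves of genus at least 2. For some $n\geq 5$, there are a simple $S_n$-cover $Y$ dominating no member of $\cX$ and a morphism $Y_k\to V$ whose image is not contained in $Z$.
\end{theorem}

We then show that there are fibres of such a cover over which the curves gain no points. For a rational number $s$ that is not a branch point, we write $L_s$ for the \'etale $\Q$-algebra of the fibre over $s$. We write $Y_\varphi$ for the pullback of $Y$ along a map $\varphi\colon\PP^1\to\PP^1$.

\begin{theorem}\label{arith}
Assume Conjecture \ref{BL}. Let $Y$ be a simple $G$-cover. Let $W/\Q$ be a variety that is geometrically a product of curves of genus at least 2, none of which is dominated by $Y$. There is a non-constant $\varphi\in\Q(s)$ such that $Y_\varphi$ is a simple $G$-cover, and the fibres of $Y_\varphi$ satisfy
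\[
W(L_s)=W(\Q)
\]
for all $s\in\Q$ outside a thin set.
\end{theorem}

\subsection{Maps to curves of genus at least 2}
We fix $\overline{\Q}\subset\CC$. Curves are smooth, projective and geometrically connected unless we say otherwise, and $Y$ \emph{dominates} $X$ if there is a non-constant morphism $Y_\CC\to X_\CC$. By specialisation, a variety over $\overline{\Q}$ is fibred if and only if it is fibred over $\CC$. The word \emph{general} means ``in a suitable dense Zariski open set''. In particular, a general point of a projective space or Grassmannian over $\Q$ can be chosen rational. For thin sets and Hilbert's irreducibility theorem we refer to \cite[Chapter 3]{serre}.

De Franchis' theorem says that there are only finitely many non-constant morphisms from a given curve to a given curve of genus at least 2. We also need the following standard facts.

\begin{lemma}\label{basic}
Let $X$ be a curve of genus at least 2. All varieties below are complex and irreducible.
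\begin{itemize}
\item[(i)] A non-constant morphism of curves $f\colon Y\to X$ is determined by the induced map $f^*\colon H^1(X,\Q)\to H^1(Y,\Q)$.
\item[(ii)] Every rational map $V_1\times V_2\dashrightarrow X$ factors through one of the projections.
\item[(iii)] Every positive-dimensional subvariety of a product of curves of genus at least 2 is of general type.
\item[(iv)] Let $R$ be smooth, projective and not fibred, and let $S\subset R$ be a smooth surface that is a complete intersection of very ample divisors. Then $S$ is not fibred.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Two such maps with the same $f^*$ differ by a translation of the Jacobian of $X$ that preserves $X$. This translation is an automorphism of $X$ acting trivially on $H^1(X,\Q)$, so it is the identity.

(ii) Suppose the map is non-constant on a general $V_1\times\{v\}$. Restrict it to a general curve in $V_1$. By de Franchis' theorem, the restriction is independent of $v$.

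(iii) A subvariety of dimension $m$ is generically finite over the product of some $m$ of the factors.

(iv) By the Castelnuovo--de Franchis theorem (see \cite{catanese} for arbitrary dimension), a smooth projective variety is fibred if and only if it has two independent holomorphic 1-forms whose wedge product is zero. By the Lefschetz hyperplane theorem, restriction from $R$ to $S$ is bijective on holomorphic 1-forms and injective on holomorphic 2-forms.
\end{proof}

\subsection{Construction of the field}
We now deduce Theorem \ref{main} and its corollary from Theorems \ref{geom} and \ref{arith}.

\begin{proof}[Proof of Theorem \ref{main}]
Enumerate as $(k_i,X_i)_{i\geq1}$ the pairs consisting of a number field and a curve of genus at least 2 over it that has a rational point. Enumerate as $(k'_i,V_i,Z_i)_{i\geq 1}$ the triples $(k,V,Z)$ allowed in Theorem \ref{geom}. Put $K_0=\Q$, and suppose that a Galois number field $K_{i-1}$ has been constructed. Define
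\[
F_j=k_jK_{i-1}\quad(1\leq j\leq i),\qquad W=\prod_{j\leq i}\Res_{F_j/\Q}\big((X_j)_{F_j}\big).
\]
Apply Theorem \ref{geom} to $(k_i',V_i,Z_i)$, with $\cX$ the set of geometric factors of $W$, and then apply Theorem \ref{arith}. Only finitely many points of $Y_\varphi$ map into $Z_i$. By Hilbert's irreducibility theorem, we can therefore choose $s\in\Q$ such that
\begin{itemize}
\item $L_s\otimes_\Q (F_1\cdots F_i)$ is a field,
\item $W(L_s)=W(\Q)$, and
\item no point above $s$ maps into $Z_i$.
\end{itemize}
Then $L_s$ is Galois over $\Q$ with group $S_n$, and $K_i=K_{i-1}L_s$ has group $\Gal(K_{i-1}/\Q)\times S_n$. The third condition gives $V_i(k_i'K_i)\not\subset Z_i$. As each $X_j(F_j)$ is non-empty, the second gives
\[
X_j(k_jK_i)=X_j(k_jK_{i-1})\quad\text{for all } j\leq i.
\]
Let $K=\bigcup_iK_i$. Then $X_j(k_jK)=X_j(k_jK_{j-1})$, which is finite by Faltings' theorem \cite{faltings83}.

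Now let $K'/K$ be finite and consider $V/K'$. Both conditions in the theorem are birational, and the case of a point is trivial, so we may assume that $V$ is smooth and projective of positive dimension. If $V$ is fibred, there is a $j$ such that $K'\subset k_jK$ and $V$ has a dominant rational map to $X_j$ over $k_jK$. Hence $V(K')$ is not dense. If $V$ is not fibred, descend it to a number field $k$ with $kK=K'$. Every proper closed subset of $V_{\overline{\Q}}$ lies in a proper closed subset $Z$ defined over $k$. The triple $(k,V,Z)$ occurs in our list, so $V(K')\not\subset Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The claim on curves is a special case of Theorem \ref{main}, and the curve $x^4+y^4=z^4$ shows that $K'$ is not ample. For the ranks we use the Mordell--Lang theorem, as Fehm and Petersen do. It states that an irreducible subvariety of a complex abelian variety that meets a subgroup of finite rank in a dense set is a translate of an abelian subvariety \cite{faltings94,hindry}.

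Let $A\neq0$ be an abelian variety over $K'$, and let $S\subset A^3$ be a smooth complete intersection surface over $K'$. Abelian varieties are not fibred, so $S(K')$ is dense by Lemma \ref{basic} (iv) and Theorem \ref{main}. If $A(K')$ had finite rank, then $S$ would be a translate of an abelian surface. But its first Betti number is $6\dim A>4$.
\end{proof}

\subsection{Overview}
In Section \ref{methodsec}, we give a criterion for the general member of a family of curves not to dominate a fixed curve. We apply it three times in Section \ref{geomsec} to prove Theorem \ref{geom}. In Section \ref{arithsec}, we apply it once more and prove Theorem \ref{arith}. Conjecture \ref{BL} is invoked only in Proposition \ref{drop}.

\section{A method for excluding maps to a fixed curve}\label{methodsec}
In this section we work over $\CC$. By a \emph{nodal family} we mean a projective morphism $\cY\to P$, with $\cY$ integral and $P$ smooth, connected and projective, such that
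\begin{itemize}
\item the general fibre is a smooth connected curve, and
\item outside a closed subset of $P$ of codimension at least 2, the morphism is flat and its fibres are reduced curves with at worst nodes.
\end{itemize}

\begin{proposition}\label{rigid}
Let $\cY\to P$ be a nodal family and $X$ a curve of genus at least 2. Suppose that, for every connected finite \'etale cover $P'\to P$, every rational map $\cY\times_PP'\dashrightarrow X$ is constant. Then the general fibre of $\cY\to P$ does not dominate $X$.
\end{proposition}
\begin{proof}
Let $U\subset P$ be a dense open set over which the family is smooth. By the Riemann--Hurwitz formula, the non-constant morphisms from the fibres $Y_b$, $b\in U$, to $X$ have bounded degree. They are thus parametrised by a scheme of finite type over $U$, which has finite fibres by de Franchis' theorem. Suppose that this scheme dominates $U$. After shrinking $U$, we obtain a connected finite \'etale cover $T\to U$ and a morphism $\cY\times_PT\to X$ which identifies each fibre $T_b$ with a set of non-constant morphisms $Y_b\to X$.

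The group $\pi_1(U,b)$ acts on $T_b$ and on $H^1(Y_b,\Q)$. The map
\[
T_b\longrightarrow \mathrm{Hom}\big(H^1(X,\Q),H^1(Y_b,\Q)\big),\qquad f\mapsto f^*,
\]
is equivariant, and it is injective by Lemma \ref{basic} (i). Let $\gamma$ be a small loop around a divisorial component of $P\setminus U$. The general fibre over that component has at worst nodes, so $\gamma$ acts unipotently on $H^1(Y_b,\Q)$ by the Picard--Lefschetz formula. A vector with finite orbit under a unipotent operator is fixed by it. Hence $\gamma$ acts trivially on $T_b$.

These loops normally generate the kernel of $\pi_1(U)\to\pi_1(P)$, so $T$ extends to a finite \'etale cover $P'\to P$. We obtain a non-constant rational map $\cY\times_PP'\dashrightarrow X$, a contradiction.
\end{proof}

In each application, $\cY$ will be a projective bundle over a simpler variety. Since $X$ contains no rational curve, a rational map from a projective bundle to $X$ factors through the base of the bundle.

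\section{Covers with symmetric Galois group}\label{geomsec}
In this section we prove Theorem \ref{geom}, whose notation we keep.

\subsection{A curve mapping to $V$}
\begin{lemma}\label{curve}
There are a curve $C/\Q$ dominating no member of $\cX$ and a morphism $C_k\to V$ whose image is not contained in $Z$.
\end{lemma}
\begin{proof}
The variety $R=\PP^1\times\Res_{k/\Q}V$ has dimension at least 2 and comes with a surjection $q\colon R_k\to V$. Geometrically it is the product of $\PP^1$ and the conjugates of $V$, so it is not fibred by Lemma \ref{basic} (ii). By Bertini's theorem, there is a smooth complete intersection surface $S\subset R$ over $\Q$ not contained in $q^{-1}(Z)$; if $\dim R=2$ we take $S=R$. By Lemma \ref{basic} (iv), $S$ is not fibred.

Embed $S$ in projective space over $\Q$ by a complete linear system. The universal hyperplane section is a nodal family, by the existence of Lefschetz pencils \cite[Section 2.1]{voisin}. Its base is simply connected, and its total space is a projective bundle over $S$. By Proposition \ref{rigid}, a general hyperplane section $C$ has the required properties.
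\end{proof}

\subsection{Ordering the divisors in a pencil}
Fix such a curve $C$, of genus $g$, and write $C^{(n)}$ for its $n$-th symmetric power. For a line bundle $L$ of degree $n$ on $C$, define
\[
O_L=|L|\times_{C^{(n)}}C^n=\{(x_1,\ldots,x_n)\in C^n : x_1+\cdots+x_n\in|L|\}.
\]
The map $O_L\to|L|$ is finite and flat, and is the quotient by $S_n$. For a line $\ell\subset|L|$, let $Y_\ell$ be its inverse image in $O_L$.

\begin{lemma}\label{nodal}
Suppose that $n\geq2g+5$. For general $\ell$, the curve $Y_\ell$ is smooth and connected, and its point stabilisers have order at most 2. Outside a set of lines of codimension at least 2, the curve $Y_\ell$ is reduced and has at worst nodes.
\end{lemma}
\begin{proof}
Let $r=\dim|L|$, so that the lines form a variety of dimension $2r-2$. Every effective divisor of degree at most 6 imposes independent conditions on $|L|$. Let $\Sigma_m\subset|L|$ consist of the divisors with at most $n-m$ distinct points. A member of $\Sigma_2$ contains a divisor $3x$ or $2x+2y$, and a member of $\Sigma_3$ contains $4x$, $3x+2y$ or $2x+2y+2z$. Hence $\Sigma_2$ and $\Sigma_3$ have codimension at least 2 and 3 respectively. We discard the lines that
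\begin{itemize}
\item[(a)] meet $\Sigma_3$,
\item[(b)] have a base divisor of degree at least 2, or
\item[(c)] have a base point $x$, and contain a member of $\Sigma_2$ in which $x$ is a multiple point.
\end{itemize}
These three sets have dimension at most
\[
(r-3)+(r-1),\qquad 2+(2r-6)\qquad\text{and}\qquad 1+(r-3)+(r-2),
\]
each of which equals $2r-4$.

Let $\ell$ be one of the remaining lines, and $t$ a local coordinate at $D\in\ell$. Analytically locally, $Y_\ell$ is the fibre product over the $t$-disc of one factor for each point of $D$, namely the space of orderings of the nearby points of the moving divisor. Simple points of $D$ give trivial factors. If $D$ is not reduced, there are four possibilities.
\begin{itemize}
\item There is one double point, and it is not a base point. Then $Y_\ell$ is given by $z^2=t$, and is smooth.
\item There are two double points, and neither is a base point. Then $Y_\ell$ is given by $z^2=t=w^2$, which is a node.
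\item There is one triple point, and it is not a base point. Then $Y_\ell$ parametrises the orderings of the roots of $z^3-t$. It is given by $z_1+z_2+z_3=z_1z_2+z_1z_3+z_2z_3=0$, which is a node.
\item There is one double point, and it is a simple base point. Then $Y_\ell$ parametrises the orderings of the roots of $z(z-t)$. It is given by $z_1z_2=0$, which is a node.
\end{itemize}
A general line has no base points and avoids $\Sigma_2$, so only the first case occurs. The monodromy group of the corresponding map $C\to\PP^1$ is then transitive and generated by transpositions. It thus equals $S_n$, and $Y_\ell$ is connected.
\end{proof}

As $O_L$ is finite and flat over $|L|$, the lemma also shows that $O_L$ is integral when $n\geq 2g+5$.

\subsection{Maps out of $O_L$}
We first treat a general line bundle. This is not yet enough, because the rational points of $\Pic^n(C)$ need not be dense.

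\begin{lemma}\label{generalL}
Let $X\in\cX$ and $n\geq2g+5$. For general $L\in\Pic^n(C)(\CC)$, every rational map $O_L\dashrightarrow X$ is constant.
\end{lemma}
\begin{proof}
Using a base point, identify $\Pic^n(C)$ with the Jacobian $J$ of $C$. Let $P$ be the Grassmann bundle of lines in the fibres of $C^{(n)}\to J$. By Lemma \ref{nodal}, the curves $Y_\ell$ form a nodal family over $P$, and its total space is a projective bundle over $C^n$. Every connected finite \'etale cover of $P$ is dominated by the pullback of a multiplication map $[m]\colon J\to J$. To apply Proposition \ref{rigid}, we must therefore show that every rational map
\[
f\colon C^n\times_{J,[m]}J\dashrightarrow X
\]
is constant.

Let $C'=C\times_{J,[m]}J$, which is a connected cover of $C$ with group $J[m]$. The source of $f$ is the quotient of $(C')^n$ by
\[
N=\{(a_1,\ldots,a_n)\in J[m]^n : a_1+\cdots+a_n=0\}.
\]
By Lemma \ref{basic} (ii), the pullback of $f$ to $(C')^n$ factors through one copy of $C'$. Since $N$ surjects onto each copy of $J[m]$, the resulting map $C'\to X$ descends to $C$, and is therefore constant.

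It follows that for general $L$ and general $\ell\subset|L|$, the curve $Y_\ell$ does not dominate $X$. A general pair of points of $O_L$ lies on such a curve, so any rational map $O_L\dashrightarrow X$ takes the same value at both points.
\end{proof}

\begin{lemma}\label{allL}
Let $X\in\cX$ and $n\geq3g+5$. For every $L$ of degree $n$, every rational map $O_L\dashrightarrow X$ is constant.
\end{lemma}
\begin{proof}
Project $O_L$ onto its first $g$ coordinates. The fibre over $(x_1,\ldots,x_g)$ is $O_M$, where $M=L(-x_1-\cdots-x_g)$. For a general point of $C^g$, this $M$ is general in $\Pic^{n-g}(C)$. By Lemma \ref{generalL}, the map factors through $C^g$. It is then constant by Lemma \ref{basic} (ii), since $C$ does not dominate $X$.
\end{proof}

\subsection{The proof of Theorem \ref{geom}}
Choose a line bundle $L$ on $C$, defined over $\Q$, of degree $n\geq3g+5$. By Lemma \ref{nodal}, the curves $Y_\ell$ form a nodal family over the Grassmannian of lines in $|L|$. The base is simply connected, and the total space is a projective bundle over $O_L$. By Lemma \ref{allL} and Proposition \ref{rigid}, a general $Y_\ell$ dominates no member of $\cX$. If we choose $\ell$ general and defined over $\Q$, then $Y=Y_\ell$ is a simple $S_n$-cover. Composing the first projection $Y\to C$ with the morphism of Lemma \ref{curve} gives the required morphism $Y_k\to V$. \qed

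\section{Rational points over the fibres}\label{arithsec}
In this section we prove Theorem \ref{arith}. We lower the dimension of the Zariski closure of a set of rational points by repeatedly passing to a variety of general type. This kind of induction comes from Caporaso, Harris and Mazur \cite{CHM} and Abramovich and Voloch \cite{AV}. They use fibred powers, whereas we use pullbacks along maps $\PP^1\to\PP^1$ of large degree.

\subsection{Pulling back}
Let $B\to\PP^1$ be a cover of curves of degree $b>1$. Its ramification divisor has some degree $\rho>0$. A general $\varphi$ of degree $e$ has no branch point in common with $B$, so $B_\varphi$ is smooth. It is also geometrically connected, because $\PP^1_\CC$ is simply connected and hence the Galois closures of the two covers are linearly disjoint. By the Riemann--Hurwitz formula,
\begin{equation}\label{RH}
2g(B_\varphi)-2=e\rho-2b,
\end{equation}
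so $B_\varphi$ has genus at least 2 when $e$ is large.

\begin{lemma}\label{pullback}
Let $Y$ be a simple $G$-cover, and $X$ a curve of genus at least 2 not dominated by $Y$. For general $\varphi\in\Q(s)$ of degree $e\geq2$, the curve $Y_\varphi$ is a simple $G$-cover that does not dominate $X$.
\end{lemma}
\begin{proof}
Only the last claim needs proof. Write the cover as $(t_0:t_1)\colon Y\to\PP^1$. Let $P=\PP^{2e+1}$ parametrise the pairs $(u,v)$ of binary forms of degree $e$, and let $\cY\subset P\times\PP^1\times Y$ be given by
\[
u(s)\,t_1(y)=v(s)\,t_0(y).
\]
If $u$ and $v$ are coprime, the fibre is $Y_\varphi$ with $\varphi=u/v$. Its singularities have the form $z^2=w^m$, where $m$ is a ramification index of $\varphi$ above a branch point of $Y$. An index $m\geq3$ occurs there only in codimension 2. At a general point of the resultant hypersurface, $u$ and $v$ have a single common zero $s_0$. The fibre is then the union of the smooth curves $Y_{u/v}$ and $\{s_0\}\times Y$, which meet transversally. Thus $\cY\to P$ is a nodal family. As $P$ is simply connected and $\cY$ is a projective bundle over $\PP^1\times Y$, Proposition \ref{rigid} applies.
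\end{proof}

\subsection{A twisted power of $W$}
Let $Y$ and $W$ be as in Theorem \ref{arith}. Note that $W(\Q)$ is finite by Faltings' theorem. Let $U\subset\PP^1$ be the complement of the branch locus, and let $G$ permute the factors of $W^G$ by translation. Define
\[
E=(Y|_U\times W^G)/G\longrightarrow U.
\]
This is the Weil restriction of $W$ along $Y|_U\to U$. In particular, $E_s(\Q)=W(L_s)$ for $s\in U(\Q)$, and the rational sections of $E$ are the morphisms $Y\to W$. The construction commutes with pullback along $\varphi$.

Consider the irreducible components of the Zariski closure of $E(\Q)$ that dominate $U$. Let $\delta(Y)$ be the largest of their relative dimensions over $U$, with $\delta(Y)=-1$ if there are none.

We need two results from birational geometry.
\begin{itemize}
\item \emph{Koll\'ar's theorem} \cite{kollar}. Let $f\colon M\to\PP^1$ be a surjective morphism with connected fibres, where $M$ is smooth and projective. If the general fibre is of general type and $f$ is not birationally isotrivial, then $f_*\omega_{M/\PP^1}^{\otimes m}$ is big for some $m>0$. On $\PP^1$, this means that it is a non-zero sum of line bundles of positive degree.
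\item \emph{The Reid--Tai criterion} \cite[(4.11)]{reid}, in a special case. Let a finite group act on a smooth projective variety, with stabilisers of order at most 2, and suppose that every non-trivial element has a fixed locus of codimension at least 2. Then the quotient has canonical singularities.
\end{itemize}

\begin{proposition}\label{drop}
Assume Conjecture \ref{BL}. If $\delta(Y)>0$, then $\delta(Y_\varphi)<\delta(Y)$ for general $\varphi\in\Q(s)$ of sufficiently large degree $e$.
\end{proposition}
\begin{proof}
The rational points of $E_\varphi$ map to rational points of $E$. It therefore suffices to consider one of the finitely many components $V$ of the closure of $E(\Q)$ that dominate $U$ with relative dimension $\delta(Y)$, and to show that its pullback does not have dense rational points.

As $V(\Q)$ is dense, $V$ is geometrically integral. Let $f\colon M\to\PP^1$ be a smooth projective model of $V\to U$, with Stein factorisation $M\to B\to\PP^1$. A general $\varphi$ is unramified above the critical values of $f$, so $M_\varphi$ is smooth. It is geometrically connected because $B_\varphi$ is. We show that $M_\varphi(\Q)$ is not dense, distinguishing three cases.

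\emph{Case 1: $B\to\PP^1$ has degree greater than 1.} Then $M_\varphi$ maps onto $B_\varphi$, which has finitely many rational points by \eqref{RH} and Faltings' theorem.

\emph{Case 2: $f$ has connected fibres and is not birationally isotrivial.} A general fibre $F$ is birational to a subvariety of $W^G_\CC$, so it is of general type by Lemma \ref{basic} (iii). Write $\kappa=K_{M/\PP^1}$. Since $\kappa$ is big on $F$, the divisor $\kappa+aF$ is big for some $a>0$. By Koll\'ar's theorem, $m\kappa-F$ is linearly equivalent to an effective divisor for some $m>0$. Hence
\[
(1+am)\kappa=(\kappa+aF)+a(m\kappa-F)
\]
is big. The canonical class of $M_\varphi$ is the pullback of $\kappa-\frac{2}{e}F$. Bigness is an open condition, so $M_\varphi$ is of general type for large $e$, and Conjecture \ref{BL} applies.

\emph{Case 3: $f$ has connected fibres and is birationally isotrivial.} Pulling $V$ back to $Y$ gives a $G$-stable family of subvarieties $V_y\subset W^G_\CC$, which are irreducible for general $y\in Y$. Over some curve $T$ covering $Y_\CC$, this family becomes birational to a product $T\times W_1$. Let $X$ be one of the curve factors of $W^G_\CC$. By Lemma \ref{basic} (ii), the coordinate $T\times W_1\dashrightarrow X$ factors through $T$ or through $W_1$. If it factors through $T$, it is constant on a general $V_y$. It then defines a map $Y\to X$, which is constant by hypothesis. Thus every coordinate factors through $W_1$, and a general $V_y$ equals a fixed $G$-stable subvariety $W_0\subset W^G_\CC$ of dimension $\delta(Y)$.

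If $G$ acts trivially on $W_0$, then $W_0$ lies in the diagonal copy of $W$. In that case $V(\Q)\subset U\times W(\Q)$, which contradicts $\delta(Y)>0$. So the kernel $G_0$ of the action is a proper subgroup of $G$. Put $\Gamma=G/G_0$ and $B'=Y/G_0$, and let $\widetilde{W}_0$ be a $\Gamma$-equivariant resolution of $W_0$. Over $\CC$, the variety $M_\varphi$ is birational to
\[
(B'_\varphi\times\widetilde{W}_0)/\Gamma.
\]
For large $e$, the product $B'_\varphi\times\widetilde{W}_0$ is of general type by \eqref{RH} and Lemma \ref{basic} (iii). The stabilisers of its points have order at most 2, as this already holds on $B'_\varphi$. Since $\Gamma$ acts faithfully on both factors, the fixed loci have codimension at least 2. The quotient map is therefore \'etale in codimension 1, so the quotient has big canonical class. It has canonical singularities by the Reid--Tai criterion. Hence $M_\varphi$ is of general type, and Conjecture \ref{BL} applies.
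\end{proof}

\subsection{The proof of Theorem \ref{arith}}
By Lemma \ref{pullback}, a general pullback of $Y$ again satisfies the hypotheses of the theorem. After applying Proposition \ref{drop} finitely many times, we may thus assume that $\delta(Y)\leq0$. Apart from finitely many fibres, $E(\Q)$ then lies on finitely many irreducible, possibly singular, curves dominating $U$. The rational points on those of degree at least 2 over $U$ lie above a thin set. Those of degree 1 are rational sections, that is, morphisms $Y\to W$ over $\Q$. By hypothesis these morphisms are constant, so they are given by points of $W(\Q)$. We conclude that $W(L_s)=E_s(\Q)=W(\Q)$ for all $s$ outside a thin set. \qed

\section{Further study}
\subsection{Removing the hypothesis}
We have not been able to prove Theorem \ref{main} or Corollary \ref{cor} unconditionally. The proof needs Conjecture \ref{BL} only for the varieties $M_\varphi$ in Cases 2 and 3 of Proposition \ref{drop}. The usual unconditional substitute is that a curve of gonality greater than $2d$ has finitely many points of degree at most $d$. It is of no use here, because each curve is fixed while the degrees of the fields $L_s$ are unbounded.

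\subsection{Natural fields}
Our field depends on infinitely many choices, and Bary-Soroker and Fehm also point out the lack of a natural example. An obvious candidate is $\Q^{\mathrm{ab}}$, for which both ampleness and the infinitude of all ranks are listed as open in \cite{BF}. Our method says nothing about this field, since it relies on large symmetric groups and on the freedom to discard fibres.

\end{document}
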